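\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Set-up}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}

\title{On the volume of branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

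\begin{abstract}
We prove a Riemann--Hurwitz inequality in every dimension. Let $X$ be a finite cover of an $n$-dimensional variety $Y$ of maximal Albanese dimension, projective or not. If the proportion of unramified sheets along each component of the branch divisor $B$ is at most $\epsilon$, then the volume of $X$ per sheet is at least $(1-n\epsilon)/(2n)^n$ times the logarithmic volume of $Y\setminus B$. The degree and the singularities are arbitrary, and the threshold $\epsilon=1/n$ is optimal. As an application, we give an explicit criterion for a cover of any smooth projective variety to be of general type.
\end{abstract}

\section{Introduction}

\subsection{Background}

The Riemann--Hurwitz formula turns information on the local monodromy of a cover of curves into a lower bound for its genus. Let $X\to Y$ be a cover of degree $N$ between smooth projective curves, with $b$ branch points. If at most $\epsilon N$ sheets are unramified over each branch point, then
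\begin{equation}\label{eq: RH}
2g(X)-2\ \geq\ N\Bigl(2g(Y)-2+\frac{1-\epsilon}{2}\,b\Bigr).
\end{equation}
Estimates of this kind, combined with bounds for the fixed point ratios of permutation groups, led to the solution of the Guralnick--Thompson conjecture:

\begin{theorem}[cf. \cite{GT90}, \cite{LS91}, \cite{FM01}]\label{thm: GT}
For each $g$, only finitely many simple groups that are neither cyclic nor alternating occur as composition factors of monodromy groups of covers of $\PP^1$ of genus $g$.
\end{theorem}

See \cite{Bur17} for a survey and \cite{NZ24} for the recent classification of the monodromy groups.

In dimension $n\geq2$ the genus is replaced by the canonical volume, and the first problem in extending this theory is to find the analogue of \eqref{eq: RH}. \emph{How small must $\epsilon$ be for the branch divisor to bound the volume per sheet from below, uniformly in the degree and in the singularities?} The ramification formula does not answer this, for two reasons. The singularities of the cover can lower its volume. Also, the ramification divisor of a non-Galois cover is only a part of the preimage of the branch divisor, and need not inherit its positivity.

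The closest earlier result is a consequence of Kawamata's structure theorem:

\begin{theorem}[cf. \cite{Kaw81}, Theorem 13]\label{thm: Kawamata}
A connected normal finite cover of an abelian variety is of general type if and only if its branch divisor is ample.
\end{theorem}

This statement is qualitative. Other sources of positivity are Lazarsfeld's ampleness theorem for smooth covers of $\PP^n$ \cite{Laz80}, and Mumford's argument for covers of a fixed pair in which every sheet is highly ramified \cite[\S4]{Mum77}. They do not give a uniform estimate either, and we know of no published one.

\subsection{Main results}

We solve the above problem for bases of maximal Albanese dimension. The answer is $\epsilon<1/n$.

We say that a smooth quasi-projective variety $Y$ has \emph{maximal Albanese dimension} if it admits a proper morphism to a semi-abelian variety that is generically finite onto its image. For projective $Y$ this is the usual notion. Other examples are the smooth closed subvarieties of tori, and the complement of $n+1$ general hyperplane sections in any smooth projective $n$-fold.

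We write $\vol(V)$ for the logarithmic volume of $V$, which is the canonical volume when $V$ is projective. For a cover $f$, we write $\epsilon(f)$ for the largest proportion of unramified sheets along a component of the branch divisor (see Definitions \ref{def: volume} and \ref{def: cover}).

\begin{theorem}\label{thm: main}
Let $Y$ be a smooth quasi-projective variety of dimension $n$ and of maximal Albanese dimension. Let $f\colon X\to Y$ be a cover of degree $N$ with branch divisor $B$. Then
$$
\frac{1-n\,\epsilon(f)}{(2n)^n}\,\vol(Y\setminus B)\ \leq\ \frac{\vol(X)}{N}\ \leq\ \vol(Y\setminus B).
$$
For every $n\geq 2$ there are connected covers with $\epsilon(f)=1/n$ for which $\vol(X)/(N\vol(Y\setminus B))$ is arbitrarily small.
\end{theorem}

The upper bound is formal. When $Y$ is an elliptic curve, the lower bound is exactly \eqref{eq: RH}. For quotients by finite groups it takes the following form.

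\begin{corollary}\label{cor: quotient}
Let a finite group $G$ act faithfully on a projective variety $Z$ of dimension $n$, and assume that a resolution of $Z/G$ has maximal Albanese dimension. Let $G_0$ be a subgroup such that every element $g\neq1$ of $G$ fixes at most $\epsilon[G:G_0]$ points of $G/G_0$, where $\epsilon<1/n$. Then
$$
\vol(Z/G_0)\ \geq\ \frac{1-n\epsilon}{(2n)^n}\cdot\frac{\vol(Z)}{|G_0|}.
$$
\end{corollary}

The non-projective case of Theorem \ref{thm: main} yields a result over an arbitrary projective base:

\begin{theorem}\label{thm: polarized}
Let $Y$ be a smooth projective variety of dimension $n$, and let $H$ be a big and base point free divisor on $Y$. Let $f\colon X\to Y$ be a connected cover of degree $N$ with branch divisor $B$ and $\epsilon(f)<1/n$. Put $c=(1-n\,\epsilon(f))/(2n)^n$. Suppose that there are real numbers $t\geq0$ and $\lambda>n(n+1)/c$ such that $(Y,tB)$ is log canonical and $K_Y+tB+(n+1-\lambda)H$ is pseudo-effective. Then $X$ is of general type, and
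$$
\vol(X)\ \geq\ \bigl(c\lambda-n(n+1)\bigr)\,\lambda^{n-1}N\,H^n .
$$
\end{theorem}

\begin{corollary}\label{cor: Pn}
Let $f\colon X\to\PP^n$ be a connected cover with branch divisor $B\neq0$ and $\epsilon(f)<1/n$. If $X$ is not of general type, then
$$
\lct(\PP^n;B)\cdot\deg B\ \leq\ \frac{n(n+1)(2n)^n}{1-n\,\epsilon(f)} .
$$
This applies, with right-hand side at most $3n(n+1)(2n)^n$, whenever the monodromy group is primitive and almost simple, and its socle is of Lie type over $\mathbb{F}_q$ with $q\geq\max\{4,2n\}$ and is not isomorphic to any $\mathrm{PSL}_2(q')$.
\end{corollary}

The threshold $1/n$ is optimal in both corollaries as well (see \S\ref{sec: optimal}). For $n=1$, Corollary \ref{cor: Pn} is the classical bound $b\leq4/(1-\epsilon)$ for the number of branch points. We do not prove a higher-dimensional version of Theorem \ref{thm: GT} itself. That would also require treating branch divisors that are very singular or of small degree, and primitive groups with larger fixed point ratios.

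The proof of Theorem \ref{thm: main} is analytic. Invariant $1$-forms give flat coordinates on open subsets of $X$ and $Y$. By Oka's lemma, the distance $\rho$ to the ramification defines a plurisubharmonic function $-\log\rho$, whose total Monge--Amp\`ere mass is comparable with the volume. This mass is a sum of nonnegative local contributions, each involving at most $n$ nearest points of $B$. A contribution survives on every sheet that is ramified at these points, hence on at least $(1-n\epsilon)N$ sheets. This way of counting is modelled on the random sampling argument of Clarkson and Shor \cite{CS89}.

\section{Preliminaries}

This section collects the known results on which the proof rests.

\begin{convention}
All varieties are complex and quasi-projective. We write $\BB_r\subset\CC^n$ and $\DD_r\subset\CC$ for the open ball and disc of radius $r$ centered at $0$. We abbreviate plurisubharmonic to \emph{psh} and put $dd^c=\frac{i}{\pi}\partial\bar\partial$. For an effective divisor $F$ on a smooth projective variety, $|s_F|$ is the norm of its canonical section in some smooth Hermitian metric.
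\end{convention}

\subsection{Volumes and covers}

\begin{definition}[Logarithmic volume]\label{def: volume}
Let $V$ be a variety. Choose a smooth projective variety $\overline V$ and a reduced simple normal crossing divisor $D$ on it, with a proper birational morphism $\overline V\setminus D\to V$. We put $\vol(V)=\vol(K_{\overline V}+D)$. For a finite disjoint union of varieties we take the sum of the volumes.
\end{definition}

By the logarithmic ramification formula (cf. \cite[Chapter 11]{Iit82}), this number is independent of the choices and has the following properties.
\begin{itemize}
\item[(V1)] It is invariant under proper birational morphisms.
\item[(V2)] It does not decrease when $V$ is replaced by a dense open subset.
\item[(V3)] It is multiplied by the degree under a finite \'etale morphism.
\end{itemize}

\begin{definition}[Covers]\label{def: cover}
A \emph{cover} of a normal variety $Y$ is a finite morphism $f\colon X\to Y$, where $X$ is a disjoint union of normal varieties, each of which dominates $Y$. Let $N$ be its degree, and suppose that $Y$ is smooth. By purity, the branch locus is a reduced divisor $B$. We let $\epsilon(f)$ be the least $\epsilon\geq0$ such that, over a general point of any component of $B$, there are at most $\epsilon N$ points where $f$ is \'etale.
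\end{definition}

Over a neighborhood of a smooth point of $B$, the cover is analytically a disjoint union of maps $(x_1,\dots,x_n)\mapsto(x_1^e,x_2,\dots,x_n)$. Thus the monodromy of a meridian of $B$ fixes at most $\epsilon(f)N$ sheets, and these are the sheets on which $f$ is \'etale.

\begin{proposition}\label{prop: volume}
Let $L$ be a big $\mathbb{Q}$-divisor on a smooth projective $n$-fold.
\begin{enumerate}
\item {\rm(cf. \cite[\S11.4]{Laz04})} For every $\delta>0$ there is $m>0$ such that the moving part $M_m$ of $|mL|$, taken on a resolution of the base ideal, satisfies $(M_m/m)^n\geq\vol(L)-\delta$.
\item {\rm(cf. \cite[\S2.2]{Laz04})} If $P$ and $Q$ are nef, then $\vol(P-Q)\geq P^n-nP^{n-1}\cdot Q$.
\item {\rm(cf. \cite[\S2 and Theorem 3.1]{BFJ09})} If $P$ and $Q$ are nef and $L-P$, $L-Q$ are pseudo-effective, then $P^{n-1}\cdot Q\leq\vol(L)$.
\end{enumerate}
\end{proposition}

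\subsection{Monge--Amp\`ere measures}

For a locally bounded psh function $u$ on a complex manifold of dimension $n$, let $\MA(u)=(dd^cu)^n$ be the measure of Bedford and Taylor \cite{BT82}, \cite{BT87}. It puts no mass on nowhere dense analytic subsets. It is weakly continuous along monotone sequences with locally bounded psh limit. For a constant $s$, the measure $\MA(\max\{u,s\})$ vanishes on $\{u<s\}$ and agrees with $\MA(u)$ on $\{u>s\}$.

\begin{definition}[Growth]
Let $U$ be a dense Zariski open subset of a smooth projective variety, and let $F$ be an effective divisor disjoint from $U$. A function $u$ on $U$ has \emph{growth at most $F$} if $u+\log|s_F|$ is bounded above.
\end{definition}

If such a function $u$ is psh, then $dd^cu$ extends to a closed positive current in the class $c_1(F)$. The comparison of non-pluripolar masses therefore applies:

\begin{proposition}[cf. {\cite[Theorem 1.16 and \S1.5]{BEGZ10}}, \cite{Bou02}]\label{prop: mass}
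Let $u,v$ be locally bounded psh functions on $U$. Assume that $u$ has growth at most $F$ and that $v-u$ is bounded above. Then
$$
\int_U\MA(v)\ \leq\ \int_U\MA(u)\ \leq\ \vol(F).
$$
\end{proposition}

\subsection{Riemann domains}

A \emph{Riemann domain} is a complex manifold $R$ with a local biholomorphism $z\colon R\to\CC^n$. For $x\in R$, the boundary distance $\rho(x)$ is the supremum of the $r$ such that $z$ has a section through $x$ over $z(x)+\BB_r$. For a unit vector $\xi\in\CC^n$, the directional distance $\rho_\xi(x)$ is defined in the same way with the disc $z(x)+\DD_r\xi$.

\begin{theorem}[Oka's lemma, cf. \cite{DG60}, {\cite[\S2.2]{JP00}}]\label{thm: Oka}
Suppose that $n=1$, or that every open embedding into $R$ of a Hartogs figure in $\DD_1^n$ extends to a holomorphic map $\DD_1^n\to R$. Then $-\log\rho$ and all $-\log\rho_\xi$ are psh, where the constant $-\infty$ is allowed.
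\end{theorem}

\section{Monge--Amp\`ere measures of maxima}

Here we estimate how much of the Monge--Amp\`ere measure of a maximum survives when some of its terms are deleted. The factor $1-n\epsilon$ comes from this estimate.

\begin{proposition}\label{prop: sampling}
Let $w_0,w_1,\dots,w_k$ be locally bounded psh functions on an open subset of $\CC^n$. For $T\subseteq\{1,\dots,k\}$ put $w_T=\max_{i\in T\cup\{0\}}w_i$, and put $w=\max_{0\leq i\leq k}w_i$. Let $0\leq\epsilon\leq1/n$, and let $T_1,\dots,T_N$ be subsets of $\{1,\dots,k\}$ such that each index is missing from at most $\epsilon N$ of them. Then, for every $s\in\mathbb{R}$, we have an inequality of signed measures
$$
\frac1N\sum_{j=1}^N\MA(\max\{w_{T_j},s\})\ \geq\ (1-n\epsilon)\bigl(\MA(\max\{w,s\})-\MA(w)\bigr).
$$
\end{proposition}

We deduce it from an expansion with nonnegative terms.

\begin{lemma}\label{lemma: expansion}
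Let $(w_i)_{i\in I}$ be finitely many smooth psh functions on an open subset of $\CC^n$. For nonempty $S\subseteq I$ put $F_S=\sum_{i\in S}e^{w_i}$. There are nonnegative measures $\nu_{\mathbf{i}}$, indexed by $\mathbf{i}\in I^{n+1}$ and independent of $S$, such that
$$
\MA(\log F_S)=F_S^{-(n+1)}\sum_{\mathbf{i}\in S^{n+1}}\nu_{\mathbf{i}} .
$$
\end{lemma}

\begin{proof}
For a smooth function $F>0$, consider the bordered Hessian
$$
\mathcal{H}(F)=\begin{pmatrix}F&(\partial_{\bar q}F)_q\\ (\partial_pF)_p&(\partial_p\partial_{\bar q}F)_{p,q}\end{pmatrix}.
$$
It is a Hermitian matrix of size $n+1$ that depends linearly on $F$. The Schur complement of its upper left entry is $F\cdot(\partial_p\partial_{\bar q}\log F)$. Hence
$$
\det\mathcal{H}(F)=F^{n+1}\det(\partial_p\partial_{\bar q}\log F),
$$
and $\mathcal{H}(F)$ is positive semidefinite when $\log F$ is psh. Now $\det\mathcal{H}(F_S)$ is the sum, over $(i_0,\dots,i_n)\in S^{n+1}$, of the mixed discriminants of $\mathcal{H}(e^{w_{i_0}}),\dots,\mathcal{H}(e^{w_{i_n}})$. Mixed discriminants of positive semidefinite matrices are nonnegative, and the lemma follows.
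\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: sampling}]
The statement is local. By convolution and continuity along decreasing sequences, we may take the $w_i$ to be smooth. Add an index $*$ with $w_*=s$, and put $I=\{*,0,1,\dots,k\}$ and $S_j=T_j\cup\{*,0\}$. We apply Lemma \ref{lemma: expansion} to the functions $\beta w_i$, where $\beta>0$.

A tuple $\mathbf{i}\in I^{n+1}$ that contains $*$ has at most $n$ entries in $\{1,\dots,k\}$. It therefore belongs to $S_j^{n+1}$ for at least $(1-n\epsilon)N$ values of $j$. Since $F_{S_j}\leq F_I$, we get
$$
\frac1N\sum_{j=1}^N\MA(\log F_{S_j})\ \geq\ (1-n\epsilon)\,F_I^{-(n+1)}\sum_{\mathbf{i}\ni*}\nu_{\mathbf{i}} .
$$
Since $F_{I\setminus\{*\}}\leq F_I$, we also have
$$
F_I^{-(n+1)}\sum_{\mathbf{i}\ni*}\nu_{\mathbf{i}}
=\MA(\log F_I)-F_I^{-(n+1)}\sum_{\mathbf{i}\not\ni*}\nu_{\mathbf{i}}
\ \geq\ \MA(\log F_I)-\MA(\log F_{I\setminus\{*\}}).
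$$
Combine the two inequalities, divide by $\beta^n$, and let $\beta\to\infty$. For each $S$, the function $\beta^{-1}\log F_S$ decreases to $\max_{i\in S}w_i$. This gives the assertion.
\end{proof}

\section{Volumes of covers}

We first relate boundary distances to volumes. We then compare the distances on a cover with those on its base, and derive the main results.

\subsection{The boundary distance}

\begin{setup}\label{setup}
Fix a semi-abelian variety $A$ and invariant $1$-forms $\eta_1,\dots,\eta_n$ on it. Put $J=\eta_1\wedge\dots\wedge\eta_n$. The $\eta_i$ are the differentials of linear functions $z_i$ on $\operatorname{Lie}A$. Thus $z=(z_1,\dots,z_n)$ is defined locally on $A$, up to translation. We use the same letters for pullbacks.

Let $V$ be a finite disjoint union of normal varieties of dimension $n$ with a finite morphism $V\to A$, such that $J$ vanishes identically on no component. Let $U_V$ be the set of smooth points of $V$ where $J\neq0$. It is the locus where $z$ is a local coordinate system.

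An injective holomorphic map from an $n$-dimensional manifold to a normal space of pure dimension $n$ is an open embedding. This has the following consequence.
\begin{itemize}
\item[($*$)] If $g$ is a holomorphic map from an $n$-dimensional manifold to $V$ and $z\circ g$ is a local biholomorphism, then the image of $g$ lies in $U_V$.
\end{itemize}

Let $W=U_V\setminus\Sigma$, where $\Sigma$ is a reduced divisor on $U_V$, possibly zero. For $x\in W$, let $\rho_W(x)$ be the supremum of the $r$ for which there is a holomorphic map $g\colon\BB_r\to W$ with $g(0)=x$ and $d(z\circ g)=\mathrm{id}$. We call $g$ a \emph{lift} of the ball. It need not be injective. For a unit vector $\xi$ we define $\rho_{W,\xi}(x)$ in the same way, using lifts of the discs $\DD_r\xi$. We have $\rho_W\leq\rho_{W,\xi}$, and $\rho_W$ is continuous with values in $(0,\infty]$. When $W=U_V$, we write $\rho_V$ and $\rho_{V,\xi}$.
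\end{setup}

\begin{lemma}\label{lemma: psh}
The functions $-\log\rho_W$ and $-\log\rho_{W,\xi}$ are psh on $W$, where the constant $-\infty$ is allowed.
\end{lemma}

\begin{proof}
The normal complex space $\widetilde V=V\times_A\operatorname{Lie}A$ is finite over $\operatorname{Lie}A$, hence Stein, and $z$ is globally defined on it. The preimage $\widetilde W$ of $W$ is a Riemann domain and a topological covering of $W$. Its boundary distances are the pullbacks of $\rho_W$ and $\rho_{W,\xi}$. It suffices to check the hypothesis of Theorem \ref{thm: Oka} for $n\geq2$.

An open embedding of a Hartogs figure into $\widetilde W$ extends to a holomorphic map $g\colon\DD_1^n\to\widetilde V$, because $\widetilde V$ is Stein. Every nonempty hypersurface of $\DD_1^n$ meets the Hartogs figure. Hence the Jacobian determinant of $z\circ g$ has no zeros, and by ($*$) the image of $g$ lies over $U_V$. The preimage of $\Sigma$ in $\DD_1^n$ is then a hypersurface that misses the Hartogs figure, so it is empty.
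\end{proof}

Choose $(\overline V,D)$ as in Definition \ref{def: volume}, with $\overline V\setminus D\to V$ an isomorphism over $U_V$. The $\eta_i$ have logarithmic poles along $D$, so $J$ is a section of $K_{\overline V}+D$. Let $\Div J$ be its zero divisor and $|J|$ its norm in a smooth metric. By ($*$) we have $U_V=\overline V\setminus(D\cup\Div J)$. Let $\overline\Sigma$ be the closure of $\Sigma$ in $\overline V$.

\begin{lemma}\label{lemma: growth}
The function $-\log\rho_W$ has growth at most $2\Div J+\overline\Sigma$.
\end{lemma}

\begin{proof}
Cover $\overline V$ by finitely many unit polydiscs with coordinates $\zeta_i$ in which $D=\{\zeta_1\cdots\zeta_l=0\}$, so that the concentric polydiscs of radius $1/4$ still cover. Let $x\in W$ lie in one of the smaller polydiscs. Define $e_x\colon\BB_{1/2}\to\overline V\setminus D$ by
$$
e_x(a)=\bigl(\zeta_1(x)e^{a_1},\dots,\zeta_l(x)e^{a_l},\ \zeta_{l+1}(x)+a_{l+1},\dots,\zeta_n(x)+a_n\bigr).
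$$
Let $h\colon\BB_{1/2}\to\CC^n$ be the primitive of $e_x^*(\eta_1,\dots,\eta_n)$ with $h(0)=0$. Below, $C$ and the $c_i$ are positive constants independent of $x$.

Since the $\eta_i$ are logarithmic, the first derivatives of $h$ are bounded uniformly in $x$. By the Cauchy estimates, so are its second derivatives on $\BB_{1/4}$. Moreover $|\det dh(0)|$ is comparable with $|J(x)|$, and hence $\|dh(0)^{-1}\|\leq C/|J(x)|$. It follows that $\|dh(0)^{-1}dh-\mathrm{id}\|\leq1/2$ on the ball of radius $c_1|J(x)|$. By the inverse function theorem, $h$ has a holomorphic right inverse $h^{-1}$ on the ball of radius $c_2|J(x)|^2$, which fixes $0$ and has Lipschitz constant $2C/|J(x)|$. The map $e_x\circ h^{-1}$ is a lift of this ball to $U_V$.

A local equation of $\overline\Sigma$, composed with $e_x$, is uniformly Lipschitz. It therefore has no zeros on the ball of radius $c_3|s_{\overline\Sigma}(x)|$. As $|J|$ and $|s_{\overline\Sigma}|$ are bounded, we obtain $\rho_W(x)\geq c_4|J(x)|^2\,|s_{\overline\Sigma}(x)|$.
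\end{proof}

For the estimate in the other direction we use a volume form of negative Ricci curvature, as in \cite{CG72} and \cite{KO75}.

\begin{lemma}\label{lemma: lower}
Suppose that $V$ is irreducible. Let $u$ be a locally bounded psh function on $W$ with growth at most $2\Div J+\overline\Sigma$, such that $u\geq-\log\rho_W$. Then
$$
\int_W\MA(u)\ \geq\ n^{-n}\vol(W).
$$
\end{lemma}

\begin{proof}
We may assume that $\vol(W)>0$. Fix a number $\upsilon<\vol(W)$. Let $\overline W$ be a smooth projective compactification of $W$ whose boundary $E=\sum E_i$ is a simple normal crossing divisor. By continuity of the volume, we can write
$$
K_{\overline W}+(1-\delta)E=L+Q,
$$
where $0<\delta<1$ is rational, $Q$ is an ample $\mathbb{Q}$-divisor, and $L$ is big with $\vol(L)>\upsilon$.

Let $\sigma_0,\dots,\sigma_M$ be a basis of $H^0(mL)$, with common zero set $Z$. Then $\varphi=\frac1{2m}\log\sum|\sigma_i|^2$ is a psh weight on $L$. By Proposition \ref{prop: volume}(1), we can choose $m$ so that $\int_{W\setminus Z}(dd^c\varphi)^n>\upsilon$.

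Take a smooth weight on $Q$ with positive curvature, and let $\varphi_Q$ be its sum with $\kappa\sum_i|s_{E_i}|^{2\delta}$. For small $\kappa>0$, the form $dd^c\varphi_Q$ is the standard K\"ahler metric on $W$ with cone angle $2\pi\delta$ along $E$. In particular, $(dd^c\varphi_Q)^n$ dominates a positive multiple of $\prod_i|s_{E_i}|^{2\delta-2}\,dV$, where $dV$ is a smooth volume form on $\overline W$.

Dividing $e^{2(\varphi+\varphi_Q)}$ by the $(2-2\delta)$-th power of the absolute value of a local equation of $E$, we get a continuous semipositive volume form on $W$. It is at most a constant times $\prod_i|s_{E_i}|^{2\delta-2}\,dV$. Write it as $e^{2\psi}\,i^{n^2}J\wedge\overline J$. Then $\psi$ is psh on $W$, is smooth off $Z$, equals $-\infty$ on $Z$, and satisfies $dd^c\psi=dd^c\varphi+dd^c\varphi_Q$. In the coordinates $z$ we therefore have
$$
\det(\partial_p\partial_{\bar q}\psi)\geq c_0\,e^{2\psi}\qquad\text{on }W\setminus Z,
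$$
for a constant $c_0>0$.

Let $x\in W\setminus Z$ and $r<\rho_W(x)$. Pull $\psi$ back to a neighborhood of $\overline{\BB}_r$ by the lift at $x$. The function $\psi_r=-\frac{n+1}{2}\log(1-|z|^2/r^2)$ satisfies
$$
\det(\partial_p\partial_{\bar q}\psi_r)=\Bigl(\frac{n+1}{2}\Bigr)^nr^{-2n}e^{2\psi_r}.
$$
The difference $\psi-\psi_r$ attains its maximum at a point of $\BB_r$ where $\psi$ is smooth. At that point $0\leq dd^c\psi\leq dd^c\psi_r$, so $e^{2(\psi-\psi_r)}\leq c_0^{-1}(\frac{n+1}{2})^nr^{-2n}$ there, and hence everywhere. Evaluating at $0$ and letting $r\to\rho_W(x)$, we find that $\psi/n-u$ is bounded above. Proposition \ref{prop: mass}, applied on $W\setminus Z$, gives
$$
\int_W\MA(u)\ \geq\ n^{-n}\int_{W\setminus Z}(dd^c\psi)^n\ \geq\ n^{-n}\upsilon .
$$
It remains to let $\upsilon\to\vol(W)$.
\end{proof}

\subsection{Comparison along a cover}

The core of the argument is the case of varieties that are finite over $A$.

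\begin{proposition}\label{prop: finite case}
Let $Y$ be irreducible and as in Set-up \ref{setup}, and let $f\colon X\to Y$ be a cover of degree $N$. Let $B\subset U_Y$ be the branch divisor of $f$ over $U_Y$, and put $W=U_Y\setminus B$. Suppose that every meridian of $B$ fixes at most $\epsilon N$ sheets, where $0\leq\epsilon\leq1/n$. Then
$$
\vol(X)\ \geq\ \frac{1-n\epsilon}{(2n)^n}\,N\vol(W).
$$
\end{proposition}

Set-up \ref{setup} also applies to $X$. By ($*$), we have $f(U_X)\subseteq U_Y$, and $U_X$ consists of the points over $U_Y$ where $f$ is \'etale. In particular $\rho_X\leq\rho_Y\circ f$. Put
$$
w_0=\max\{0,\ 1-\log\rho_Y\}.
$$
This is a continuous psh function on $U_Y$. For a finite nonempty set $\Xi$ of unit vectors, define
$$
u_\Xi=\max\Bigl\{w_0,\ \max_{\xi\in\Xi}(-\log\rho_{W,\xi})\Bigr\}\ \text{ on }W,\qquad
v_\Xi=\max\Bigl\{w_0\circ f,\ \max_{\xi\in\Xi}(-\log\rho_{X,\xi})\Bigr\}\ \text{ on }U_X .
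$$
Both functions are psh by Lemma \ref{lemma: psh}, and they satisfy
\begin{equation}\label{eq: bounds}
0\leq u_\Xi\leq\max\{0,\,1-\log\rho_W\},\qquad 0\leq v_\Xi\leq\max\{0,\,1-\log\rho_X\}.
\end{equation}

\begin{lemma}\label{lemma: level}
Let $s>0$ and $\Lambda=\{u_\Xi=s\}\subset W$. After restriction to $\Lambda$, we have
$$
f_*\MA(\max\{v_\Xi,s\})\ \geq\ (1-n\epsilon)N\bigl(\MA(\max\{u_\Xi,s\})-\MA(u_\Xi)\bigr).
$$
\end{lemma}

\begin{proof}
The statement is local near a point $y_0\in\Lambda$. Put $r=e^{-s}$. Since $w_0(y_0)\leq s$, the ball $\BB_{er}$ lifts to $U_Y$ at $y_0$. Let $\Phi$ be a reduced equation of the preimage of $B$ in this ball. Then $\Phi(0)\neq0$. We identify a neighborhood of $y_0$ in $W$ with a small ball $\Omega$ around $0$.

\smallskip
\textbf{Step 1: reduction to simple roots.} For $\xi\in\Xi$, the function $\Phi(y+t\xi)$ on $\Omega\times\DD_{2r}$ is reduced, because $(y,t)\mapsto y+t\xi$ is a submersion. Choose $r_1\in(r,2r)$ and shrink $\Omega$ so that none of these functions has a zero with $|t|=r_1$. Their zeros with $|t|<r_1$ are then the roots of reduced monic polynomials in $t$ with holomorphic coefficients on $\Omega$. The discriminants vanish on a nowhere dense analytic subset of $\Omega$, which has no mass for any of the three measures. It therefore suffices to work near a point $y_1\in\Lambda\cap\Omega$ at which all these roots are simple.

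\smallskip
\textbf{Step 2: the function on the base.} Since $u_\Xi(y_1)=s$, there is no root with $|t|<r$ at $y_1$. Let $t_1,\dots,t_k$ be the roots with $|t_i(y_1)|=r$, taken over all directions in $\Xi$, and let $\xi_i$ be the direction to which $t_i$ belongs. We allow $k=0$. Roots $t_i$ with the same direction have distinct arguments at $y_1$. Choose $r_2\in(r,r_1)$ and a ball $\Omega'\subset\Omega$ around $y_1$ on which:
\begin{itemize}
\item the $t_i$ are holomorphic, with $0<|t_i|<r_2$;
\item all other roots have absolute value greater than $r_2$;
\item roots $t_i$ with the same direction still have distinct arguments.
\end{itemize}
Put $w_i=-\log|t_i|$ for $1\leq i\leq k$, and define $w$ and $w_T$ as in Proposition \ref{prop: sampling}. With $s'=-\log r_2<s$, we have $\max\{u_\Xi,s'\}=\max\{w,s'\}$ on $\Omega'$. As $w$ is continuous, it follows that
\begin{equation}\label{eq: base}
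u_\Xi=w\quad\text{on an open neighborhood of }\Lambda\cap\Omega' .
\end{equation}

\smallskip
\textbf{Step 3: the function on the sheets.} Let $\sigma_1,\dots,\sigma_N\colon\Omega'\to U_X$ be the sections of $f$. For $y\in\Omega'$, consider the loop in the disc $y+\DD_{r_2}\xi_i$ that runs radially from $y$ towards $y+t_i(y)\xi_i$, goes once around this point, and returns. It meets no other root. Since $t_i(y)$ is simple, the disc crosses $B$ transversally at a smooth point, so the loop is a meridian of $B$. Its monodromy is a permutation $g_i$ of $\{1,\dots,N\}$ that does not depend on $y$. Put
$$
T_j=\{i\mid g_i(j)\neq j\}.
$$
By hypothesis, each index $i$ is missing from at most $\epsilon N$ of the sets $T_j$.

Fix $\xi\in\Xi$ and $0<\tau\leq r$. The fundamental group of the disc $y+\DD_\tau\xi$, punctured at the roots, is generated by the above loops with $\xi_i=\xi$ and $|t_i(y)|<\tau$. If one of the corresponding $g_i$ moves $j$, then the disc has no lift to $X$ through $\sigma_j(y)$. If they all fix $j$, then the punctured disc lifts. Near each puncture this lift lies on a sheet fixed by the local monodromy. It therefore extends across the puncture through a point where $f$ is \'etale, that is, a point of $U_X$. We conclude that
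$$
\min\{\rho_{X,\xi}(\sigma_j(y)),\,r\}=\min\bigl(\{r\}\cup\{|t_i(y)| : i\in T_j,\ \xi_i=\xi\}\bigr).
$$
Hence
\begin{equation}\label{eq: sheets}
\max\{v_\Xi\circ\sigma_j,\,s\}=\max\{w_{T_j},\,s\}\quad\text{on }\Omega' .
\end{equation}
The lemma now follows from \eqref{eq: base}, \eqref{eq: sheets} and Proposition \ref{prop: sampling}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: finite case}]
By \eqref{eq: bounds} and Lemma \ref{lemma: growth}, the function $\max\{v_\Xi,s\}$ has growth at most $2\Div J$, a divisor linearly equivalent to $2(K_{\overline X}+D)$. Applying Proposition \ref{prop: mass} on each component of $X$, we get
\begin{equation}\label{eq: upper}
\int_{U_X}\MA(\max\{v_\Xi,s\})\ \leq\ 2^n\vol(X).
\end{equation}

In the same way $u_\Xi$ has growth at most $2\Div J+\overline B$, so $M_\Xi=\int_W\MA(u_\Xi)$ is finite. The function $\max\{u_\Xi,s\}$ differs from $u_\Xi$ by a bounded amount. By Proposition \ref{prop: mass}, its Monge--Amp\`ere measure also has total mass $M_\Xi$. This measure vanishes on $\{u_\Xi<s\}$ and equals $\MA(u_\Xi)$ on $\{u_\Xi>s\}$. Integrating Lemma \ref{lemma: level} over $\Lambda$ and using \eqref{eq: upper}, we obtain
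$$
2^n\vol(X)\ \geq\ (1-n\epsilon)N\Bigl(M_\Xi-\int_{\{u_\Xi\geq s\}}\MA(u_\Xi)\Bigr).
$$
The last integral tends to $0$ as $s\to\infty$. Therefore
\begin{equation}\label{eq: finite directions}
2^n\vol(X)\ \geq\ (1-n\epsilon)N\,M_\Xi .
\end{equation}

Now let $\Xi$ run through an increasing sequence of finite sets whose union is dense in the unit sphere. We claim that $u_\Xi$ increases pointwise to
$$
u=\max\{w_0,\,-\log\rho_W\}.
$$
We have $w_0\leq u_\Xi\leq u$, so only points $y$ with $-\log\rho_W(y)>w_0(y)$ need attention. At such a point $\rho_W(y)<\rho_Y(y)$. If $\Phi$ is an equation of the preimage of $B$ in the lifted ball at $y$, then $\Phi(\rho_W(y)\xi)=0$ for some unit vector $\xi$. Since $\Phi(0)\neq0$, Hurwitz's theorem shows that for $\xi'$ close to $\xi$ the function $t\mapsto\Phi(t\xi')$ has a zero close to $\rho_W(y)$. This proves the claim.

Thus $\MA(u_\Xi)$ converges weakly to $\MA(u)$, and $\liminf M_\Xi\geq\int_W\MA(u)$. By Lemmas \ref{lemma: growth} and \ref{lemma: lower}, the last integral is at least $n^{-n}\vol(W)$. Together with \eqref{eq: finite directions}, this is the required inequality.
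\end{proof}

\subsection{Bases of maximal Albanese dimension}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By (V2) and (V3), we have $\vol(X)\leq\vol(f^{-1}(Y\setminus B))=N\vol(Y\setminus B)$. For the lower bound we may assume that $\epsilon(f)\leq1/n$.

Let $Y\to A$ be a proper morphism to a semi-abelian variety that is generically finite onto its image. It is generically an immersion, so we can choose $\eta_1,\dots,\eta_n$ with $J$ not identically zero on $Y$. Let $Y\to Y'\to A$ and $X\to X'\to A$ be the Stein factorizations. The first maps are proper and birational, and we obtain a cover $f'\colon X'\to Y'$ of degree $N$.

Let $B'$ be the branch divisor of $f'$ over $U_{Y'}$, and put $W=U_{Y'}\setminus B'$. The covers $f$ and $f'$ agree over the complement of a subset of codimension at least $2$ in $Y'$. Hence every meridian of $B'$ fixes at most $\epsilon(f)N$ sheets. By (V1) and Proposition \ref{prop: finite case},
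$$
\vol(X)=\vol(X')\ \geq\ \frac{1-n\,\epsilon(f)}{(2n)^n}\,N\vol(W).
$$
Over the preimage of $W$ in $Y$, the cover $f$ is the base change of an \'etale cover. This preimage is therefore contained in $Y\setminus B$, and (V1) and (V2) give $\vol(W)\geq\vol(Y\setminus B)$. The last assertion of the theorem is Example \ref{ex: threshold}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: quotient}]
Let $Y$ be a projective resolution of $Z/G$. Let $f\colon X\to Y$ and $Z'\to Y$ be its normalizations in the function fields of $Z/G_0$ and of $Z$. The monodromy of $f$ is the action of $G$ on $G/G_0$, so $\epsilon(f)\leq\epsilon$. This action is faithful. Hence $Z'\to Y$ is \'etale outside the branch divisor $B$ of $f$, and $\vol(Z)\leq|G|\vol(Y\setminus B)$. Now apply Theorem \ref{thm: main} to $f$.
\end{proof}

\subsection{Arbitrary projective bases}

\begin{proof}[Proof of Theorem \ref{thm: polarized}]
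Let $\widetilde X$ be a projective resolution of $X$, with induced morphism $g\colon\widetilde X\to Y$, such that the reduced preimage $B_X$ of $B$ is a simple normal crossing divisor. Choose general members $H_0,\dots,H_n\in|H|$ and put $D=\sum g^*H_i$. Then $D+B_X$ is reduced and has simple normal crossings. The $H_i$ have no common point, and they define a generically finite morphism $Y\to\PP^n$. Hence $Y^\circ=Y\setminus\bigcup H_i$ is proper and generically finite over a torus.

Put $R=K_{\widetilde X}+D$ and $L=R+B_X$. Then $\vol(R)=\vol(f^{-1}(Y^\circ))$ and $\vol(L)=N\vol(Y^\circ\setminus B)$. Theorem \ref{thm: main} over $Y^\circ$ gives
$$
\vol(R)\geq c\vol(L).
$$
Since $Y$ is smooth and $(Y,tB)$ is log canonical, we have $K_{\widetilde X}+B_X\geq g^*(K_Y+tB)$ (cf. \cite[Proposition 5.20]{KM98}). Thus $L-\lambda g^*H$ is pseudo-effective. In particular $\vol(L)\geq\lambda^nNH^n>0$, and $R$ is big.

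Let $\delta>0$. By Proposition \ref{prop: volume}(1), on a higher model there is a nef $\mathbb{Q}$-divisor $P\leq R$ with $P^n\geq c\vol(L)-\delta$. Here we omit pullbacks. By Proposition \ref{prop: volume}(3), we have $\lambda P^{n-1}\cdot H\leq\vol(L)$. Since $K_{\widetilde X}\sim R-(n+1)H$, Proposition \ref{prop: volume}(2) yields
$$
\vol(X)\ \geq\ P^n-n(n+1)P^{n-1}\cdot H\ \geq\ \Bigl(c-\frac{n(n+1)}{\lambda}\Bigr)\vol(L)-\delta .
$$
Letting $\delta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: Pn}]
Let $H$ be a hyperplane, $t=\lct(\PP^n;B)$ and $\lambda=t\deg B$. Then $K_{\PP^n}+tB+(n+1-\lambda)H\equiv0$. As $X$ is not of general type, Theorem \ref{thm: polarized} forces $\lambda\leq n(n+1)/c$.

For the last assertion we use the theorem of Liebeck and Saxl \cite[Theorem 1]{LS91}. In a primitive almost simple group whose socle is of Lie type over $\mathbb{F}_q$, with $q\geq4$, and is not isomorphic to any $\mathrm{PSL}_2(q')$, every nontrivial element fixes at most a proportion $4/(3q)$ of the points. For $q\geq2n$ this gives $1-n\,\epsilon(f)\geq1/3$.
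\end{proof}

\section{Optimal bounds}\label{sec: optimal}

The following examples show that neither the threshold $1/n$ nor the linear dependence on $1-n\epsilon$ can be improved. We take $n\geq2$.

\begin{example}[Optimal threshold]\label{ex: threshold}
Let $C$ be a smooth projective curve of genus $g\geq n$, and let $C'\to C$ be a double cover branched at $b>0$ points $p_1,\dots,p_b$. The smooth variety $Y=\Sym^nC$ has maximal Albanese dimension. Consider the cover
$$
f\colon X=C\times(C')^{n-1}\longrightarrow C^n\longrightarrow Y
$$
of degree $N=2^{n-1}n!$. Its branch divisor $B$ is the sum of the diagonal and the divisors $p_i+\Sym^{n-1}C$. Along the diagonal every sheet is ramified. Along $p_i+\Sym^{n-1}C$, a sheet is unramified exactly when $p_i$ lies in the first factor. Hence $\epsilon(f)=1/n$.

The preimage of $Y\setminus B$ in $C^n$ is open in $(C\setminus\{p_1,\dots,p_b\})^n$. Therefore
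$$
\vol(Y\setminus B)\geq(2g-2+b)^n,\qquad\text{while}\qquad\vol(X)=n!\,(2g-2)(4g-4+b)^{n-1}.
$$
The ratio $\vol(X)/(N\vol(Y\setminus B))$ tends to $0$ as $b\to\infty$. The same example shows that no bound as in Corollary \ref{cor: quotient} holds for $\epsilon=1/n$. Take $Z=(C')^n$ and $G=(\mathbb{Z}/2)\wr S_n$, and let $G_0$ be the first factor $\mathbb{Z}/2$.
\end{example}

\begin{example}[Optimal dependence on $\epsilon$]
In Example \ref{ex: threshold}, take a disjoint union of copies of $X$ and of $Z=(C')^n$, in which the copies of $Z$ account for a proportion $\theta$ of the sheets. This cover of $Y$ has $1-n\epsilon=\theta$, and its volume per sheet is $2^{-n}\theta b^n+O(b^{n-1})$. Thus, for rational $\epsilon<1/n$, the best constant in Theorem \ref{thm: main} lies between $(2n)^{-n}(1-n\epsilon)$ and $2^{-n}(1-n\epsilon)$. We do not know its exact value.
\end{example}

\begin{example}[Optimal threshold for $\PP^n$]
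Repeat the construction of Example \ref{ex: threshold} with $C=\PP^1$. Then $Y=\PP^n$ and $\epsilon(f)=1/n$. The divisor $B$ is the sum of the discriminant, which has degree $2n-2$, and of $b$ hyperplanes, at most $n$ of which pass through any point. All multiplicities of $B$ are less than $3n$, so $\lct(\PP^n;B)\cdot\deg B\geq b/(3n)$. This is unbounded, although $X=\PP^1\times(C')^{n-1}$ is uniruled.
\end{example}

\end{document}
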